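\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{Faber--Krahn inequalities for generalized MIT bag models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operator, MIT bag model, shape optimization, Knothe map}

\begin{document}

\begin{abstract}
We study the first positive eigenvalue of Dirac operators on bounded domains of $\R^3$ with generalized MIT bag boundary conditions, which depend on a parameter $\tau\in\R$. Arrizabalaga, Mas, Sanz-Perela, and Vega conjectured that the ball minimizes it under a volume constraint, and proved this for $\tau$ above a threshold that depends on the domain. We prove the conjecture, with a quantitative remainder, for all $\tau$ and all masses in a fixed neighborhood of the ball, and for all convex domains once $\tau$ exceeds an absolute constant. For solids of revolution of any topology we solve the limiting problem as $\tau\downarrow-\infty$, and we obtain an explicit lower bound for every $\tau$. For the massless MIT bag this bound is within $2.3\%$ of the conjectured one. The conjecture remains open in full generality.
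\end{abstract}

\maketitle

\section{Introduction}

The MIT bag model describes a relativistic particle which is confined to a region of space by a boundary condition. It belongs to a one-parameter family of confining models whose spectrum was investigated by Arrizabalaga, Mas, Sanz-Perela, and Vega \cite{AMSV}. The present work concerns the dependence of the first positive eigenvalue on the shape of the region.

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^2$ boundary and outer unit normal $\nu$. Given $m\geq0$ and $\tau\in\R$, let $\mathcal H_\tau$ be the operator $-i\alpha\cdot\nabla+m\beta$ with domain
\[
\big\{\varphi\in H^1(\Omega)^4:\ \varphi=i(\sinh\tau-\cosh\tau\,\beta)(\alpha\cdot\nu)\varphi\ \text{ on }\partial\Omega\big\}.
\]
Here $\alpha_j=\left(\begin{smallmatrix}0&\sigma_j\\ \sigma_j&0\end{smallmatrix}\right)$, $\beta=\left(\begin{smallmatrix}I_2&0\\0&-I_2\end{smallmatrix}\right)$, and $\sigma_j$ are the Pauli matrices. The MIT bag model is the case $\tau=0$. The operator $\mathcal H_\tau$ is self-adjoint, and its spectrum is discrete and disjoint from $[-m,m]$; see \cite[Lemma 1.2]{AMSV}. We denote its first positive eigenvalue by $\lambda_\Omega(\tau)$.

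A dilation only rescales $m$ and the eigenvalues, so \emph{we always assume that $|\Omega|=|B|$, where $B$ is the unit ball}. It is conjectured in \cite[Conjecture 1.8]{AMSV} that
\begin{equation}\label{conj}
\lambda_\Omega(\tau)>\lambda_B(\tau)\quad\text{for all $\tau\in\R$, unless $\Omega$ is a ball.}
\end{equation}

The known results on \eqref{conj} are asymptotic. For a fixed $\Omega$ other than a ball, the inequality holds when $\tau$ is large \cite[Corollary 1.6]{AMSV}. It also holds near the nonrelativistic limit, as shown by Behrndt, Frymark, Holzmann, and Stelzer-Landauer \cite{BFHS}. Both proofs pass to the Dirichlet Laplacian (see also \cite{DM}), and their thresholds are not controlled as $\Omega$ approaches a ball. To our knowledge, the ball was not known to be even a local minimizer for any value of $\tau$.

The opposite regime leads to a problem in the boundary Hardy space, that is, the space of $L^2(\partial\Omega)^2$ traces of null solutions of $\sigma\cdot\nabla$ in $\Omega$. Let $\mathscr R_\Omega$ be the supremum of $\ip{K(\sigma\cdot\nu)u}{(\sigma\cdot\nu)u}_{L^2(\partial\Omega)^2}$ over its unit sphere, where $K$ is the single layer operator of the Laplacian. By \cite[Theorem 1.7 and Proposition B.3]{AMSV}, the supremum is attained and
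\begin{equation}\label{Lstar}
L^\star_\Omega:=\lim_{\tau\downarrow-\infty}(\lambda_\Omega(\tau)-m)e^{-\tau}\geq 1/\mathscr R_\Omega,\qquad L^\star_B=1/\mathscr R_B=3.
\end{equation}
It is asked there whether the ball is the only maximizer of $\mathscr R_\Omega$.

Much more is known in the plane. For simply connected domains, a lower bound in terms of the area was found in \cite{BFSV}, a variational formulation in \cite{ABLO}, and the asymptotic regimes were treated in \cite{DMS}; see also \cite{Du}. Recently, Ammari and Qiu \cite{AQ} proved the planar analogue of \eqref{conj} for $\tau=0$ on smooth simply connected domains. They use a stream function and conformal deformations, two tools which are specific to the plane.

The following notation is used throughout.

\begin{center}
\begin{tabular}{ll}
\hline\hline
$S$, $r$ & the unit sphere $\partial B$, and $r=|x|$\\
$\|\cdot\|$, $\|\cdot\|_S$, $[\,\cdot\,]$ & the norms of $L^2(B)$, $L^2(S)$, and $H^{1/2}(S)$\\
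$\A(\Omega)$ & the asymmetry $\min_{x_0}|\Omega\,\triangle\,(x_0+B)|$\\
$\lesssim$, $\asymp$ & inequalities up to absolute constants\\
\hline\hline
\end{tabular}
\end{center}

\subsection{Main results}

For $\delta>0$, let $\mathcal O_\delta$ be the class of domains $\Omega$ as above such that, for every $x\in\partial\Omega$, the open ball of radius $\delta$ centered at $x+\delta\nu(x)$ does not meet $\Omega$. Every $C^2$ domain of volume $|B|$ belongs to some $\mathcal O_\delta$. The convex ones belong to all of them, however large their curvature is.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there are constants $\varepsilon_0,T_0,c_0>0$, depending only on $\delta$, with the following property. Let $\Omega\in\mathcal O_\delta$, $m\geq0$, and $\tau\in\R$, and assume that
\[
(i)\ \ \A(\Omega)\leq\varepsilon_0\qquad\text{or}\qquad(ii)\ \ (1+m)e^\tau\geq T_0 .
\]
Then
\[
\lambda_\Omega(\tau)-m\geq\big(1+c_0\A(\Omega)^2\big)\big(\lambda_B(\tau)-m\big).
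\]
In particular, for convex domains the three constants are absolute.
\end{theorem}

Small $C^2$ perturbations of the ball are convex. Hence $(i)$ proves \eqref{conj}, for all $\tau$ and $m$ at once, in a fixed $C^2$ neighborhood of the ball. Case $(ii)$ contains \cite[Corollary 1.6]{AMSV}. It shows that the ball is the only minimizer among convex domains for every $\tau\geq\log T_0$, and also for the MIT bag model with $m\geq T_0$.

Our second result requires neither a curvature bound nor closeness to a ball. By a \emph{solid of revolution} we mean a domain which is invariant under the rotations about some axis. It may have handles and cavities.

\begin{theorem}\label{thm:rev}
Let $\Omega$ be a solid of revolution. The following holds:
\begin{itemize}
\item[$(i)$] For all $m\geq0$ and $\tau\in\R$, the eigenvalue $\lambda=\lambda_\Omega(\tau)$ satisfies
\[
(\lambda^2-m^2)^{3/2}\geq81\int_0^{e^\tau\sqrt{(\lambda+m)/(\lambda-m)}}\frac{s^2\,ds}{(1+s^2)^3}.
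\]
\item[$(ii)$] If $\Omega$ is not a ball, then $\mathscr R_\Omega<\mathscr R_B$. Consequently, $\lambda_\Omega(\tau)>\lambda_B(\tau)$ whenever $-\tau$ is large enough.
\end{itemize}
\end{theorem}

For $m=\tau=0$, part $(i)$ gives $\lambda_\Omega(0)\geq(81\pi/32)^{1/3}\approx1.996$, while $\lambda_B(0)\approx2.043$. The two theorems can be combined as follows.

\begin{corollary}\label{cor}
There are absolute constants $0<T_1<T_0$ such that $\lambda_\Omega(\tau)>\lambda_B(\tau)$ for every convex solid of revolution other than a ball, provided that $(1+m)e^\tau\notin(T_1,T_0)$.
\end{corollary}

We do not prove \eqref{conj} in full. For instance, the case $m=\tau=0$ remains open for domains far from a ball. Also, the constants in Theorem~\ref{thm:main} and Corollary~\ref{cor} are not explicit.

Let us comment on the proofs. For Theorem~\ref{thm:main} we study radial graphs $r=1+f$, following Fuglede \cite{Fu}. The eigenvalue problem resembles a Robin problem, but its quadratic form does not control the $H^1$ norm. Moreover, the gain $\|\nabla f\|_S^2$ due to the perimeter cancels, and only $[f]^2$ remains. For this reason we do not expand the boundary integral. We first turn it into a volume integral by an exact identity, after which an $L^2$ approximation of the eigenfunction suffices.

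For Theorem~\ref{thm:rev} we adapt the Knothe--Gromov proof of the isoperimetric inequality \cite{Kn,Gr}, replacing parallel lines by the flow lines of the spin density. This is possible because a parity obstruction rules out closed flow lines and closed transversals.

\subsection*{Organization of the paper}
Section~\ref{sec:reg} contains preliminaries and an estimate on the ball which is uniform in the parameters. Theorem~\ref{thm:main} is proved in Section~\ref{sec:near}. Theorem~\ref{thm:rev} and Corollary~\ref{cor} are proved in Section~\ref{sec:rev}. The computations with Bessel functions are in Appendix~\ref{app}.

\section{Regularity estimates}\label{sec:reg}

\subsection{Preliminaries}

The matrices $e_j:=-i\sigma_j$ multiply like the imaginary quaternion units. We thus identify $\C^2$ isometrically with the quaternions $\mathbb H$, in such a way that $e_j$ acts by left multiplication. Vectors of $\R^3$ are regarded as imaginary quaternions, and $\ip{\cdot}{\cdot}$ is the real scalar product of $\mathbb H$. The operator $D:=\sum_je_j\partial_j=-i\sigma\cdot\nabla$ satisfies $D^2=-\Delta$ and
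\begin{equation}\label{green}
\int_\Omega\big(\ip{Du}{v}-\ip{u}{Dv}\big)=\int_{\partial\Omega}\ip{\nu u}{v}.
\end{equation}
Moreover, $\int_\Omega\ip{Du}{Dv}=\int_\Omega\ip{\nabla u}{\nabla v}$ if $u\in H^1$ and $v\in H^1_0$. In particular,
\begin{equation}\label{split}
\int_\Omega|\nabla u_0|^2\leq\int_\Omega|Du|^2\quad\text{if $u=u_0+h$ with $u_0\in H^1_0$ and $h\in H^1$ harmonic.}
\end{equation}

Let $(u,v)^\intercal$ be an eigenfunction for $\lambda=\lambda_\Omega(\tau)$, and set
\[
a:=(\lambda+m)e^\tau,\qquad \mu:=\lambda^2-m^2,\qquad p:=-(\lambda+m)v.
\]
Then $a,\mu>0$, $u,p\in H^1(\Omega)$, and
\begin{equation}\label{sys}
Du+p=0\ \text{ and }\ Dp+\mu u=0\ \text{ in }\Omega,\qquad p=a\nu u\ \text{ on }\partial\Omega.
\end{equation}
This system is invariant under right multiplication by constant quaternions. By \eqref{green},
\begin{equation}\label{weak}
\int_\Omega\ip{Du}{D\xi}+a\int_{\partial\Omega}\ip u\xi=\mu\int_\Omega\ip u\xi\quad\text{for all }\xi\in H^1(\Omega).
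\end{equation}
The planar version of this Robin-type formulation is used in \cite{ABLO,DMS}.

For $a>0$, define $k=k(a)\in(0,\pi)$ by
\[
a=1-k\cot k=\sum_{n\geq1}\frac{2k^2}{n^2\pi^2-k^2}.
\]
Then $k$ increases with $a$, the quotient $k^2/a$ decreases, $k^2\leq3a$, and $k^2\asymp a/(1+a)$. By \cite[Appendix B]{AMSV}, we have $\lambda_B^2-m^2=k(a_B)^2$, where $\lambda_B=\lambda_B(\tau)$ and $a_B:=(\lambda_B+m)e^\tau$.

\begin{lemma}\label{lem:red}
If $\mu\geq(1+\theta)k(a)^2$ with $\theta\geq0$, then $\lambda-m\geq\sqrt{1+\theta}\,(\lambda_B-m)$.
\end{lemma}

\begin{proof}
If we had $\lambda<\lambda_B$, then
\[
(\lambda-m)e^{-\tau}=\mu/a\geq k(a)^2/a\geq k(a_B)^2/a_B=(\lambda_B-m)e^{-\tau},
\]
which is absurd. Thus $a\geq a_B$ and $\lambda^2-m^2\geq(1+\theta)(\lambda_B^2-m^2)$. To conclude, note that $(\lambda+m)/(\lambda_B+m)\leq(\lambda-m)/(\lambda_B-m)$.
\end{proof}

The next identity moves the boundary integral to the interior. For real $u$ it is the usual completion of the square for the Robin Laplacian. The currents in its proof are those of the frame associated with a spinor; see \cite{Li}.

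\begin{lemma}\label{lem:flux}
If $u\in H^1(\Omega;\mathbb H)$ and $\omega\in C^1(\overline\Omega;\R^3)$, then
\[
\int_\Omega|Du|^2+\int_{\partial\Omega}\ip{\nu u}{u\omega}
=\int_\Omega\Big(|Du+u\omega|^2+\sum_j\ip{e_ju}{u\,\partial_j\omega}-|\omega|^2|u|^2\Big).
\]
\end{lemma}

\begin{proof}
Left and right multiplications by imaginary quaternions are skew-symmetric and commute with each other. Hence $\ip{e_ju}{(\partial_ju)\omega}=\ip{u\omega}{e_j\partial_ju}$, and
\[
\sum_j\partial_j\ip{e_ju}{u\omega}=2\ip{Du}{u\omega}+\sum_j\ip{e_ju}{u\,\partial_j\omega}.
\]
The lemma follows from the divergence theorem.
\end{proof}

\subsection{Uniform estimates on the ball}

Given $a>0$, we define on $\overline B$
\[
\phi:=\frac{\sin kr}{kr},\qquad q:=-\frac{\phi'}{\phi}=\sum_{n\geq1}\frac{2k^2r}{n^2\pi^2-k^2r^2},\qquad\omega:=q\,\frac xr,\qquad Q:=k^2+q^2.
\]
Then $q(1)=a$ and $\dv\omega=Q$. The matrix $\nabla\omega$ is symmetric, with positive eigenvalues $q'$, $q/r$, $q/r$, so $|\nabla\omega|\leq Q$. We also set $\gamma:=q'(1)=k^2+a^2-2a$.

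In terms of spherical Bessel functions, $\phi=j_0(kr)$ and $\phi'=-kj_1(kr)$. On $[0,\pi]$ we have $j_1(t)\asymp t$ and $j_0^2+j_1^2\asymp1$. Therefore, uniformly in $a$,
\begin{equation}\label{size}
1-r\lesssim\phi\leq1,\quad-\phi'\asymp k^2r,\quad a\phi(1)\asymp k^2,\quad Q\phi^2\asymp k^2,\quad Q^{-1/2}\asymp1-r+\frac ka.
\end{equation}

\begin{lemma}\label{lem:gap}
For $\zeta\in H^1(B;\mathbb H)$, set $E(\zeta)^2:=\|D\zeta\|^2+a\|\zeta\|_S^2$. Then $\|Q^{1/2}\zeta\|\lesssim E(\zeta)$. Moreover, there is an absolute constant $\kappa>0$ such that $E(\zeta)^2\geq(1+2\kappa)k^2\|\zeta\|^2$ whenever $\int_B\phi\zeta=0$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_0+h$ as in \eqref{split}. Since $Q\lesssim(1-r)^{-2}$, Hardy's inequality gives $\|Q^{1/2}\zeta_0\|\lesssim\|D\zeta\|$. Since $|h|^2$ is subharmonic and $\int_0^1Qr^2\,dr=a$, we have $\|Q^{1/2}h\|^2\leq a\|\zeta\|_S^2$. This proves the first claim.

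Next, write $\zeta=\phi\chi$. The ground state substitution gives
\[
\|\nabla\zeta\|^2+a\|\zeta\|_S^2-k^2\|\zeta\|^2=\|\phi\nabla\chi\|^2.
\]
The difference $\|D\zeta\|^2-\|\nabla\zeta\|^2$ depends only on the trace of $\zeta$, which is that of $\phi(1)\chi$. Hence, by \eqref{size},
\[
E(\zeta)^2-k^2\|\zeta\|^2=\int_B\Big(\phi(1)^2|D\chi|^2+\big(\phi^2-\phi(1)^2\big)|\nabla\chi|^2\Big)\gtrsim k^2\|(1-r)\nabla\chi\|^2 .
\]
(A planar identity of this kind appears in \cite{AQ}.) The weighted Poincar\'e inequality \cite{BS} states that $\|(1-r)\nabla\chi\|\gtrsim\min_{c\in\mathbb H}\|\chi-c\|$. Finally, $\|\chi-c\|\geq\|\zeta-\phi c\|\geq\|\zeta\|$ if $\int_B\phi\zeta=0$.
\end{proof}

We call $Z=(\zeta,\eta)\in H^1(B;\mathbb H^2)$ a \emph{test pair} if $\eta=ax\zeta$ on $S$ and $\int_B\phi\zeta=0$. For a test pair $Z$ and for $W=(w,y)\in L^2(B;\mathbb H^2)$, set
\begin{align*}
\|W\|_\circ^2&:=\|Q^{1/2}w\|^2+k^{-2}\|y\|^2,\\
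\|Z\|_*&:=k\|\zeta\|_{H^1(B)}+\sqrt a\,\|\zeta\|_S+\|\eta\|+\|Q^{-1/2}\nabla\eta\|,\\
\B_0(W,Z)&:=\int_B\big(\ip w{D\eta+\mu\zeta}+\ip y{D\zeta+\eta}\big).
\end{align*}
The weights are chosen so that the constant in the next result does not depend on $a$.

\begin{proposition}\label{prop:dual}
If $0<\mu\leq(1+\kappa)k^2$ and $\int_B\phi w=0$, then
\[
\|W\|_\circ\lesssim\sup\big\{\B_0(W,Z):\ Z\text{ is a test pair with }\|Z\|_*\leq1\big\}.
\]
\end{proposition}

\begin{proof}
Given $g_1,g_2\in L^2(B)$, set $\Lambda:=k\|g_1\|+\|Q^{-1/2}g_2\|$. We claim that there exist a test pair $Z$ and $b\in\mathbb H$ such that
\begin{equation}\label{dual}
D\zeta+\eta=g_1,\qquad D\eta+\mu\zeta=g_2+\phi b,
\end{equation}
and $\|Z\|_*\lesssim\Lambda$. The proposition follows from the claim with $g_1=k^{-2}y$ and $g_2=Qw$.

We first estimate an arbitrary solution. If $\xi\in H^1(B)$ and $\int_B\phi\xi=0$, then \eqref{green} gives
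\[
\int_B\ip{D\xi}{D\zeta-g_1}+a\int_S\ip\xi\zeta-\mu\int_B\ip\xi\zeta=-\int_B\ip\xi{g_2}.
\]
If $a\geq1$, then $k\asymp1$. Taking $\xi=\zeta$ and using Lemma~\ref{lem:gap}, we get $E(\zeta)\lesssim\Lambda$.

If $a<1$, then $Q\asymp k^2\asymp a$. Choose $\zeta_1$ with $D\zeta_1=g_1$, $\int_B\phi\zeta_1=0$, and $\|\zeta_1\|_{H^1(B)}\lesssim\|g_1\|$; for instance, apply $D$ to the Newtonian potential of $g_1$ and subtract a constant. Taking $\xi=\zeta-\zeta_1$, for which $D\xi=-\eta$, we get $E(\xi)\lesssim\Lambda$. In both cases,
\[
\|\eta\|+\|Q^{1/2}\zeta\|+\sqrt a\,\|\zeta\|_S\lesssim\Lambda .
\]
Integrating the second equation of \eqref{dual} against $\phi$, we find
\[
b\|\phi\|^2=-a\phi(1)\int_S\zeta-\int_B(\nabla\phi)\eta-\int_B\phi g_2.
\]
Thus $|b|\lesssim k\Lambda$ by \eqref{size}, and \eqref{dual} yields $k\|D\zeta\|+\|Q^{-1/2}D\eta\|\lesssim\Lambda$.

The pair $(\zeta,-\eta/a)$ lies in the domain of the massless operator $\mathcal H_0$ on $B$. This operator is invertible, because a pair in its kernel is harmonic and has zero trace by \eqref{green}. Its inverse is bounded from $L^2$ to $H^1$ by the closed graph theorem. Therefore
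\[
k\|\zeta\|_{H^1(B)}+\frac ka\|\nabla\eta\|\lesssim k\|D\zeta\|+\frac ka\|D\eta\|\lesssim\Lambda .
\]
Since $(1-r)\eta\in H^1_0(B)$, we also have $\|(1-r)\nabla\eta\|\lesssim\|(1-r)D\eta\|+\|\eta\|\lesssim\Lambda$. The last relation in \eqref{size} now gives $\|Z\|_*\lesssim\Lambda$.

To prove existence, consider the map
\[
(\zeta,\eta,b)\mapsto\Big(D\zeta+\eta,\ D\eta+\mu\zeta-\phi b,\ \int_B\phi\zeta\Big)
\]
on the triples in $H^1\times H^1\times\mathbb H$ with $\eta=ax\zeta$ on $S$. It is a compact perturbation of the isomorphism $(\zeta,\eta,b)\mapsto(D\zeta,D\eta,b)$. It is injective by the estimate above, and hence it is onto.
\end{proof}

\section{Nearly spherical domains}\label{sec:near}

In this section we prove Theorem~\ref{thm:main}. For a real function $f\in C^2(S)$ of small $C^1$ norm, set $\Omega_f:=\{t\theta:\ \theta\in S,\ 0\leq t<1+f(\theta)\}$. The main step is the following result.

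\begin{proposition}\label{prop:near}
There are absolute constants $\epsilon,c>0$ with the following property. Assume that $\Omega_f$ has volume $|B|$ and barycenter $0$, and that
\begin{equation}\label{hyp}
\|f\|_{C^1(S)}\leq\epsilon,\qquad\|\nabla f\|_{L^4(S)}\|\nabla f\|_S\leq\epsilon[f].
\end{equation}
If \eqref{sys} has a nonzero $H^1$ solution in $\Omega_f$ with $a,\mu>0$, then $\mu\geq(1+c[f]^2)k(a)^2$.
\end{proposition}

\subsection{Change of variables}

Extend $f$ to be homogeneous of degree zero. For $\theta\in S$ and $0\leq r\leq1$, set
\[
F(r\theta):=\chi_0(r)\int_Bf\big(\theta+(1-r)z\big)\chi_1(z)\,dz,
\]
where $\chi_1$ is a radial mollifier, and $\chi_0$ is a smooth cutoff with $\chi_0(1)=1$ that vanishes for $r\leq1/2$. This standard extension operator is linear and commutes with rotations. It satisfies $F\in C^2(\overline B)$, $\|F\|_{C^1}\lesssim\|f\|_{C^1}$, and $\|F\|_{H^1(B)}\lesssim[f]$.

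Let $V:=Fx$ and $\Phi:=x+V$, so that $\Phi$ is a diffeomorphism from $B$ onto $\Omega_f$. We use the same letter for a function on $\Omega_f$ and for its composition with $\Phi$. Set $J:=\det\nabla\Phi$ and $C:=\operatorname{cof}\nabla\Phi$. Then $JD$ becomes $D_f:=\sum_{i,j}C_{ij}e_i\partial_j$. The vector surface element of $\partial\Omega_f$ becomes
\[
N:=(1+f)^2x-(1+f)\nabla f\quad\text{on }S.
\]

Given $u\in H^1(\Omega_f)$ and $p=-Du$, we write
\[
(u,p)=\Psi_0+W,\qquad\Psi_0:=(\phi,\phi\omega),\qquad W=(w,y),\qquad\N:=\|W\|_\circ+k[f].
\]
Since $\omega=ax$ on $S$, Lemma~\ref{lem:flux} applied to $\omega\circ\Phi^{-1}$ gives
\begin{equation}\label{id}
\int_{\Omega_f}\big(|Du|^2-k^2|u|^2\big)+a\int_{\partial\Omega_f}|u|^2=\G(f,W)+\frac a2\int_S|N|\,|\nu u-ux|^2,
\end{equation}
where
\[
\G(f,W):=\int_B\Big(J|y-w\omega|^2+\sum_{i,j}C_{ij}\ip{e_iu}{u\,\partial_j\omega}-JQ|u|^2\Big).
\]
Note that $\G$ involves neither derivatives nor traces of $W$.

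\begin{lemma}\label{lem:G}
There is a quadratic form $\G_2$ in $(f,W)$ such that $|\G_2(f,W)|\lesssim\N^2$ and
\[
\Big|\G(f,W)+\gamma\phi(1)^2\int_Sf-\G_2(f,W)\Big|\lesssim\|f\|_{C^1}\N^2 .
\]
\end{lemma}

\begin{proof}
The integrand of $\G$ is a polynomial in $(\nabla V,W)$, of degree two in $W$. Since $|\nabla\omega|\leq Q$, $|\omega|^2\leq Q$, and $Q\phi^2\lesssim k^2$, its terms of total degree two contribute $O(\N^2)$. Those of higher degree contribute $O(\|f\|_{C^1}\N^2)$.

The constant term and the term linear in $W$ vanish, because $\sum_je_j\partial_j\omega=-Q$. The term linear in $V$ is $-\int_B\phi^2\sum_{i,j}\partial_iV_j\,\partial_j\omega_i$. As
\[
\sum_i\partial_i(\phi^2\partial_j\omega_i)=\phi^2\partial_j\big(Q-|\omega|^2\big)=0,
\]
this term equals $-\phi(1)^2q'(1)\int_Sf$.
\end{proof}

Next we rewrite the equation. For $\Psi=(u,p)$ and a test pair $Z$, set
\[
\B_f(\Psi,Z):=\int_B\big(\ip u{D_f\eta+\mu J\zeta}+\ip p{D_f\zeta+J\eta}\big)+\int_S\ip{(N-|N|x)u}{\eta}.
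\]
If $\Psi$ solves \eqref{sys} in $\Omega_f$, then $\B_f(\Psi,Z)=0$. To see this, test the first equation with $\eta$ and the second with $\zeta$, and use \eqref{green}. In the same way, $\B_0(\Psi_0,Z)=(\mu-k^2)\int_B\ip\phi\zeta=0$. Let $\mathcal L(f,Z)$ be the part of $\B_f(\Psi_0,Z)$ which is linear in $f$.

\begin{lemma}\label{lem:B}
Let $0<\mu\leq(1+\kappa)k^2$. Then $|\mathcal L(f,Z)|\lesssim k[f]\|Z\|_*$, and
\begin{align}
|\B_f(\Psi_0,Z)-\mathcal L(f,Z)|&\lesssim k\big(\|f\|_{C^1}[f]+\|\nabla f\|_{L^4(S)}\|\nabla f\|_S\big)\|Z\|_*,\label{B1}\\
|\B_f(W,Z)-\B_0(W,Z)|&\lesssim\Big(\|f\|_{C^1}\|W\|_\circ+\sqrt a\,\|w\|_S\min\Big\{\|f\|_{C^1},\frac{\sqrt a}k\|\nabla f\|_{L^4(S)}\Big\}\Big)\|Z\|_*.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
For every function $h\geq0$ and every $\Psi=(u,p)$,
\[
\int_Bh\Big(|u|\big(|\nabla\eta|+\mu|\zeta|\big)+|p|\big(|\nabla\zeta|+|\eta|\big)\Big)\lesssim\|h\Psi\|_\circ\|Z\|_* .
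\]
Moreover, $\|h\Psi_0\|_\circ\lesssim k\|h\|$ by \eqref{size}. Taking $h=|\nabla V|$ or $h=|\nabla V|^2$, we bound all the volume integrals.

On $S$ we have $N-|N|x=-(1+f)\nabla f+O(|\nabla f|^2)$ and $\eta=ax\zeta$. By the trace theorem,
\[
a\phi(1)\big([\zeta]+\|\zeta\|_{L^4(S)}\big)\lesssim k\|Z\|_* .
\]
The boundary term of $\mathcal L$ is therefore bounded by $H^{-1/2}$--$H^{1/2}$ duality, and that of \eqref{B1} by H\"older's inequality. The boundary term of \eqref{B2} is at most a constant times $a\int_S|\nabla f||w||\zeta|$. We estimate it by placing $(\nabla f,\zeta)$ either in $L^\infty\times L^2$ or in $L^4\times L^4$.
\end{proof}

The last ingredient is the solution of the linearized problem. Its proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:lin}
Let $\mu=k^2$, and let $g$ be a finite sum of real spherical harmonics of degree at least two. There is $W_g=(w_g,y_g)$ with $\int_B\phi w_g=0$ such that $\B_0(W_g,Z)+\mathcal L(g,Z)=0$ for all test pairs $Z$, and
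\[
\gamma\phi(1)^2\|g\|_S^2+\G_2(g,W_g)\gtrsim k^2[g]^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
We may assume that $\mu\leq(1+[f]^2)k^2$. Since $[f]\lesssim\epsilon$, Proposition~\ref{prop:dual} applies for small $\epsilon$. The constraints $\int_S(1+f)^3=|S|$ and $\int_S(1+f)^4x=0$ give
\begin{equation}\label{low}
-\int_Sf=(1+O(\epsilon))\|f\|_S^2,\qquad\Big|\int_Sfx\Big|\lesssim\|f\|_S^2 .
\end{equation}

Let $\Psi=(u,p)$ be the solution. By \eqref{weak}, $\sqrt a\,\|u\|_S\lesssim\|\Psi\|_\circ$. If $\int_B\phi u$ were zero, Proposition~\ref{prop:dual} and \eqref{B2} would give $\|\Psi\|_\circ\lesssim\epsilon\|\Psi\|_\circ$, which is impossible for small $\epsilon$. After a right multiplication by a constant, we may thus assume that $\Psi=\Psi_0+W$ with $\int_B\phi w=0$.

\emph{Step 1: rough bounds.} By \eqref{weak} and \eqref{id},
\begin{equation}\label{key}
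(\mu-k^2)\int_BJ|u|^2\geq\G(f,W).
\end{equation}
We have $\|u\|\geq\|\phi\|\gtrsim1$ and $0<\gamma\phi(1)^2\lesssim k^2$. Hence Lemma~\ref{lem:G}, \eqref{low}, and our upper bound for $\mu$ yield $|\mu-k^2|\lesssim\N^2$.

By \eqref{weak}, $u$ is in the kernel of the quadratic form $\int_{\Omega_f}(|D\xi|^2-\mu|\xi|^2)+a\int_{\partial\Omega_f}|\xi|^2$. This form therefore takes the same value at $w\circ\Phi^{-1}$ as at $\phi\circ\Phi^{-1}$, namely
\[
\int_BJ\big(|(\nabla\Phi)^{-\intercal}\nabla\phi|^2-k^2\phi^2\big)+a\phi(1)^2\int_S|N|+O(\N^2).
\]
The sum of the two integrals vanishes for $f=0$. Its linear part is rotation invariant, so it equals $O(k^2)\int_Sf$. The remainder is $O\big(k^2[f]^2+a\phi(1)^2\|\nabla f\|_S^2\big)$. Using \eqref{size} and \eqref{low}, we conclude that
\[
\sqrt a\,\|w\|_S\lesssim\N+\frac{k^2}{\sqrt a}\|\nabla f\|_S .
\]

\emph{Step 2: linearization.} We insert the last bound in \eqref{B2}. We use the first entry of the minimum for the term $\N$, and the second entry for the other term. Together with \eqref{hyp}, \eqref{B1}, and $\B_f(\Psi,Z)=0$, this gives
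\begin{equation}\label{lin}
|\B_0(W,Z)+\mathcal L(f,Z)|\lesssim\epsilon\N\|Z\|_* .
\end{equation}
By Proposition~\ref{prop:dual}, $\|W\|_\circ\lesssim k[f]+\epsilon\N$. Thus, for small $\epsilon$,
\[
\N\lesssim k[f],\qquad\|w\|\lesssim[f],\qquad|\mu-k^2|\lesssim k^2[f]^2.
\]
Replacing $\mu$ by $k^2$ changes the left-hand side of \eqref{lin} by $O(k[f]^3\|Z\|_*)$. Hence \eqref{lin} also holds with $\mu=k^2$.

By \eqref{low}, there is $g$ as in Lemma~\ref{lem:lin} with $[f-g]\lesssim\epsilon[f]$. We subtract the equation for $W_g$ from \eqref{lin} and apply Proposition~\ref{prop:dual} again. This yields $\|W-W_g\|_\circ\lesssim\epsilon k[f]$.

\emph{Step 3: conclusion.} By Step 2, Lemma~\ref{lem:G}, and \eqref{low},
\[
\G(f,W)=\gamma\phi(1)^2\|g\|_S^2+\G_2(g,W_g)+O(\epsilon k^2[f]^2).
\]
For small $\epsilon$, Lemma~\ref{lem:lin} gives $\G(f,W)\gtrsim k^2[f]^2$. Since $\|u\|\lesssim1$, the proposition follows from \eqref{key}.
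\end{proof}

\subsection{Domains with an exterior ball condition}

\begin{lemma}\label{lem:geo}
Given $\delta>0$, there is $\varepsilon_0>0$ such that every $\Omega\in\mathcal O_\delta$ with $\A(\Omega)\leq\varepsilon_0$ is a translate of a domain $\Omega_f$ as in Proposition~\ref{prop:near}.
\end{lemma}

\begin{proof}
It suffices to consider a sequence $\Omega_i\in\mathcal O_\delta$ with $|\Omega_i\triangle B|\to0$. Suppose that, along a subsequence, $x_i\in\partial\Omega_i$, $x_i\to x$, and $\nu(x_i)\to e$. The open ball of radius $\delta$ centered at $x+\delta e$ does not meet $B$, and so
\begin{equation}\label{normal}
|x|\geq1,\qquad x\cdot e\geq1-\frac{|x|^2-1}{2\delta}.
\end{equation}
Thus $\Omega_i$ eventually contains each compact subset of $B$. Moreover, there is $r_0>1$ such that, for large $i$, we have $\nu\cdot x\geq1/2$ on $\partial\Omega_i\cap\{r\leq r_0\}$. Each ray from the origin meets this set at most once. Hence $\Omega_i\cap\{r<r_0\}$ is a radial subgraph $\{r<1+f_i\}$, with $f_i$ uniformly Lipschitz.

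The functions $f_i$ tend to zero in $L^1(S)$, and therefore uniformly. Since $\Omega_i$ is connected, $\Omega_i=\Omega_{f_i}$ for large $i$, and \eqref{normal} gives $\|f_i\|_{C^1}\to0$. The barycenters tend to zero, so we can translate them to the origin and repeat the argument.

It remains to check the second condition in \eqref{hyp} for $f=f_i$. For $x,y\in S$, the points $X=(1+f(x))x$ and $Y=(1+f(y))y$ satisfy $\nu(X)\cdot(Y-X)\leq|Y-X|^2/(2\delta)$. As $\nu(X)$ is a positive multiple of $(1+f(x))x-\nabla f(x)$, we obtain
\[
-\nabla f(x)\cdot y\leq C_\delta\big(|f(x)-f(y)|+|x-y|^2\big).
\]
We square the positive part, average over $|y-x|<h\leq1$, and integrate in $x$. The result is
\[
\|\nabla f\|_S^2\leq C_\delta\big(h^{-1}[f]^2+h^2\big).
\]
The choice $h=[f]^{2/3}$ gives $\|\nabla f\|_S^3\leq C_\delta[f]^2$. Consequently,
\[
\|\nabla f\|_{L^4(S)}^2\|\nabla f\|_S^2\leq\|f\|_{C^1}\|\nabla f\|_S^3\leq C_\delta\|f\|_{C^1}[f]^2,
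\]
and \eqref{hyp} holds for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\A(\Omega_f)\lesssim[f]$, case $(i)$ follows from Lemma~\ref{lem:geo}, Proposition~\ref{prop:near}, and Lemma~\ref{lem:red}.

For case $(ii)$ we use a classical duality argument, which goes back to Fichera. Let $t$ solve $-\Delta t=1$ in $\Omega$ and $t=0$ on $\partial\Omega$, and set $M_\Omega:=\max_{\partial\Omega}|\nabla t|$. For every harmonic $h\in H^1(\Omega)$,
\[
\int_\Omega|h|^2=\int_{\partial\Omega}|\nabla t||h|^2-2\int_\Omega t|\nabla h|^2\leq M_\Omega\int_{\partial\Omega}|h|^2 .
\]
Let $\lambda^D_\Omega\geq\pi^2$ be the first Dirichlet eigenvalue of $-\Delta$. We split $u$ as in \eqref{split}, and use \eqref{weak} and the Cauchy--Schwarz inequality, to get
\begin{equation}\label{fich}
\frac1\mu\leq\frac1{\lambda^D_\Omega}+\frac{M_\Omega}a .
\end{equation}
Talenti's comparison theorem gives $0\leq t\leq1/6$. A radial barrier in the shell of radii $\delta$ and $2\delta$ around each exterior ball then shows that $M_\Omega\leq C_\delta$.

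Since $\mu\leq a^2e^{-2\tau}$, inequality \eqref{fich} implies $e^{2\tau}\leq a^2/\pi^2+C_\delta a$. We also have $2me^\tau\leq a$. Hence $a$ is as large as we wish if $T_0$ is large.

In view of case $(i)$, we may assume that $\A(\Omega)>\varepsilon_0$. The quantitative Faber--Krahn inequality \cite{BDV} states that $\lambda^D_\Omega-\pi^2\gtrsim\A(\Omega)^2$. Thus, for large $T_0$, \eqref{fich} gives $\mu\geq(1+\theta)\pi^2>(1+\theta)k^2$, with $\theta>0$ depending only on $\delta$. As $\A(\Omega)\leq2|B|$, Lemma~\ref{lem:red} completes the proof.
\end{proof}

\section{Solids of revolution}\label{sec:rev}

\subsection{A Knothe map along the spin density}

Let $(\rho,\vartheta,z)$ be cylindrical coordinates about the axis of $\Omega$, which we take to be the $x_3$ axis. Let $\Sigma$ be the section of $\Omega$ in the half-plane $\Pi:=\{(z,\rho):\rho>0\}$. Every $u\in H^1(\Omega)^2$ is a sum of terms $(u_1e^{in\vartheta},u_2e^{i(n+1)\vartheta})$, with $n\in\mathbb Z$ and $u_1,u_2$ defined on $\Sigma$. The operator $\sigma\cdot\nabla$ maps such a term to $(g_1e^{in\vartheta},g_2e^{i(n+1)\vartheta})$, where
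\[
g_1=\partial_zu_1+\partial_\rho u_2+\frac{n+1}\rho u_2,\qquad g_2=\partial_\rho u_1-\frac n\rho u_1-\partial_zu_2 .
\]
The integrals $\int_\Omega|u|^2$, $\int_\Omega|Du|^2$, and $\int_{\partial\Omega}|u|^2$ split over $n$, and over the real and imaginary parts of $(u_1,u_2)$. They do not change under $(u_1,u_2,n)\mapsto(u_2,-u_1,-n-1)$. It is therefore enough to consider \emph{elementary} spinors, by which we mean single terms with $n\geq0$ and real $u_1,u_2$.

Identify $(z,\rho)$ with $z+i\rho$, and set $U:=u_1+iu_2$ and $g:=g_1+ig_2$. Consider the planar vector fields
\[
X:=U^2,\qquad Y:=iU^2 .
\]
A direct computation gives
\begin{equation}\label{div}
\frac{\dv(\rho X)}\rho=2\operatorname{Re}(\overline Ug),\qquad\frac{\dv(\rho Y)}\rho=2\operatorname{Im}(\overline Ug)+\frac{2n+1}\rho|U|^2 .
\end{equation}

\begin{lemma}\label{lem:knothe}
Let $G\subset\Pi$ be a compact region bounded by finitely many disjoint simple polygons. Let $U$ be a polynomial in $(z,\rho)$ without zeros in $G$, and assume that $X$ is tangent to the edges of $G$ at only finitely many points. Let $\psi$ be a smooth positive function on the half-disk $H:=\{y\in\R^2:|y|\leq b,\ y_2\geq0\}$, with $\int_H\psi y_2\,dy=\int_G\rho$.

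Then there is a measurable map $T=(T^1,T^2):G\to H$ such that $X\cdot\nabla T^2=0$ and $Y\cdot\nabla T^2\geq0$ as distributions in the interior of $G$, and
\begin{equation}\label{kn}
\int_G\bigg(|U|^2\Big(2\sqrt{\frac{\rho}{T^2\psi(T)}}+(2n+1)\frac{T^2}\rho\Big)-2|T||U||g|\bigg)\rho\leq b\int_{\partial G}|U|^2\rho .
\end{equation}
Here the superscripts on $T$ denote components.
\end{lemma}

\begin{proof}
\emph{Step 1: parity.} Along any closed curve in $G$, the winding number of $X=U^2$ is even. The tangent of a regular simple closed $C^1$ curve has winding number $\pm1$. Hence $X$ cannot be everywhere tangent, nor everywhere transversal, to such a curve in $G$. By the Poincar\'e--Bendixson theorem, every orbit of $X$ leaves $G$ in both time directions. By compactness, it does so within a uniformly bounded time.

\emph{Step 2: strips.} Remove from $G$ the maximal orbit arcs in $G$ which pass through a vertex or a point of tangency. There are finitely many of them, and we call them cuts. They meet $\partial G$ in a finite set. Every other maximal arc starts and ends transversally on $\partial G$.

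The starting points of these arcs form finitely many open segments, each of which sweeps out a strip. On a strip we have smooth coordinates $(s,t)$. The variable $s$ labels the orbits and is oriented so that $Y\cdot\nabla s>0$, while $t$ is the time along the orbit.

As $s$ tends to an end of its interval, the entry and exit points converge. The exit time converges too, because there are no closed orbits. So the arcs converge to a part of a cut, possibly a point, which we call the lower or upper side of the strip. A flow box shows that each point of a cut in the interior of $G$ lies on the upper side of exactly one strip $G'$, and on the lower side of exactly one strip $G''$. In that case we write $G'\to G''$.

This relation has no cycles. Otherwise, take a cycle of distinct strips, and cross each of the corresponding cuts by a short orbit segment of $Y$. Inside each strip, join the two segments by a graph $t=t(s)$. We obtain a simple closed $C^1$ curve transversal to $X$, contradicting Step 1.

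We can therefore number the strips $G_1,G_2,\dots$ in such a way that $G_i\to G_j$ implies $i<j$. We let $s$ range over $(i-1,i)$ on $G_i$.

\emph{Step 3: the map.} Let $T$ be the Knothe map from the measure $\rho\,dz\,d\rho$ to $\psi y_2\,dy$ in the coordinates $(s,t)$. That is, $T^2$ is the increasing function of $s$ which matches the distributions of $s$ and $y_2$. For fixed $s$, $T^1$ is the increasing function of $t$ which matches the conditional distributions of $t$ and $y_1$. Then $T$ is smooth on each strip, and the positive functions
\[
\lambda_1:=\frac{X\cdot\nabla T^1}{|U|^2},\qquad\lambda_2:=\frac{Y\cdot\nabla T^2}{|U|^2}
\]
satisfy $\lambda_1\lambda_2\,\psi(T)\,T^2=\rho$. By the numbering of the strips, $T^2$ can only jump upwards when a cut is crossed in the direction of $Y$. This proves the statements about $\nabla T^2$.

On each strip, \eqref{div} gives
\[
\frac1\rho\dv\big(\rho(T^1X+T^2Y)\big)\geq|U|^2\Big(\lambda_1+\lambda_2+(2n+1)\frac{T^2}\rho\Big)-2|T||U||g| .
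\]
We integrate this against $\rho$ over closed substrips which exhaust the strips, and add. The field $T^1X$ has no flux through the sides. The total outward flux of $T^2Y$ through the sides is nonpositive, because of the sign of the jumps. On $\partial G$ we have $|T^1X+T^2Y|\leq b|U|^2$. Since $\lambda_1+\lambda_2\geq2\sqrt{\lambda_1\lambda_2}$, we arrive at \eqref{kn}.
\end{proof}

\subsection{Isoperimetric inequalities}

\begin{proposition}\label{prop:iso}
Let $\Omega$ be a solid of revolution of volume $|B|$, which is either of class $C^2$ or convex. Let $u\in H^1(\Omega)^2\setminus\{0\}$. The following holds:
\begin{itemize}
\item[$(i)$] If $a,\mu'>0$ and $|B|<\int_{\{y\in\R^3:\,|y|<a\}}27(\mu'+|y|^2)^{-3}\,dy$, then
\[
\int_\Omega|Du|^2+a\int_{\partial\Omega}|u|^2\geq\mu'\int_\Omega|u|^2 .
\]
\item[$(ii)$] If $Du=0$, then $\int_{\partial\Omega}|u|^2\geq3\int_\Omega|u|^2$. Equality holds only if $\Omega$ is a ball and $u$ is constant.
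\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $u$ is elementary. We first reduce to the setting of Lemma~\ref{lem:knothe}. Approximate $u$ in $H^1(\Omega)$ by polynomial spinors, and also locally uniformly if $Du=0$. By projecting, we can take them elementary with the same $n$.

For each of these polynomials, cut $\Sigma$ at a small positive value of $\rho$ and inscribe polygons in its boundary. The weighted area and boundary integrals change arbitrarily little. Next, subtract a small regular value from $U$, so that it has finitely many zeros in the region, and remove small squares around them. Finally, move the vertices slightly so that $X$ is not tangent to a whole edge.

In this way we obtain pairs $(G^{(j)},U^{(j)})$ as in Lemma~\ref{lem:knothe}. For them, the weighted integrals of $1$, $|U|^2$, and $|g|^2$, and the weighted boundary integral of $|U|^2$, converge to those of $(\Sigma,U)$.

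To prove $(i)$, take $\psi(y)=27(\mu'+|y|^2)^{-3}$. For large $j$, the corresponding radius satisfies $b\leq a$. By the arithmetic-geometric mean inequality, the coefficient of $|U|^2$ on the left-hand side of \eqref{kn} is at least $3\psi(T)^{-1/3}=\mu'+|T|^2$. Since $|T|^2|U|^2-2|T||U||g|\geq-|g|^2$, we get
\[
\int_{G^{(j)}}\big(\mu'|U^{(j)}|^2-|g^{(j)}|^2\big)\rho\leq a\int_{\partial G^{(j)}}|U^{(j)}|^2\rho ,
\]
and we let $j\to\infty$.

To prove $(ii)$, take $\psi=1$, so that $b\to1$. Let $\theta_j$ be the quotient $T^2/\rho$ for the $j$-th map. Then \eqref{kn} gives
\[
\limsup_{j\to\infty}\,2\pi\int_{G^{(j)}}|U^{(j)}|^2\big(2\theta_j^{-1/2}+(2n+1)\theta_j-3\big)\rho\leq\int_{\partial\Omega}|u|^2-3\int_\Omega|u|^2 .
\]
The integrand is nonnegative, and the inequality follows.

Assume that equality holds, and take a closed disk in $\Sigma$ on which $U\neq0$. For large $j$ it is contained in $G^{(j)}$. The last estimate forces $n=0$, and $T^2\to\rho$ in measure on the disk. Passing to the limit in $X\cdot\nabla T^2=0$ and $Y\cdot\nabla T^2\geq0$, we obtain $\operatorname{Im}U^2=0$ and $\operatorname{Re}U^2\geq0$ there. Thus $u_2=0$ on the disk, and $g=0$ shows that $u_1$ is constant on it. By analyticity, $u$ is constant in $\Omega$. Then $|\partial\Omega|=3|\Omega|=|S|$, so $\Omega$ is a ball.
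\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Statement $(i)$ says that $|B|\geq\int_{|y|<a}27(\mu+|y|^2)^{-3}\,dy$. If it failed, Proposition~\ref{prop:iso}~$(i)$ would apply with some $\mu'>\mu$, contradicting \eqref{weak}.

To prove $(ii)$, let $u$ be a maximizer for $\mathscr R_\Omega$. By the Euler--Lagrange equation in \cite[Theorem 1.7 $(iii)$]{AMSV} and the smoothing estimates in \cite[Lemma 2.8]{AMSV}, we have $u\in H^{1/2}(\partial\Omega)^2$. Let $h$ be the single layer potential of $(\sigma\cdot\nu)u$. Up to a unimodular constant, $Dh$ is the Cauchy integral of $u$. Since $u$ is in the Hardy space, this integral vanishes outside $\overline\Omega$. Inside $\Omega$ it is an $H^1$ null solution of $D$ with trace $u$ (see \cite[Lemma 2.1]{AMSV}), which we still denote by $u$. Hence
\[
\ip{K(\sigma\cdot\nu)u}{(\sigma\cdot\nu)u}_{L^2(\partial\Omega)^2}=\int_{\R^3}|\nabla h|^2=\int_{\R^3}|Dh|^2=\int_\Omega|u|^2 .
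\]
Proposition~\ref{prop:iso}~$(ii)$ now gives $\mathscr R_\Omega<1/3$. By \eqref{Lstar}, $L_\Omega^\star>L_B^\star$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:main}, we only have to find $T_1$. Suppose that there are counterexamples $\Omega_i$ with $(1+m_i)e^{\tau_i}\to0$. Since $\lambda_{\Omega_i}(\tau_i)\leq\lambda_B(\tau_i)\leq\pi+m_i$, we have $a_i\to0$. By Lemma~\ref{lem:red}, $\mu_i\leq k(a_i)^2\leq3a_i$.

Let $d_i$ be the minimal width of $\Omega_i$. Comparison with a slab gives $t\leq d_i^2/8$ for the torsion function. A one-dimensional barrier at each supporting plane then gives $M_{\Omega_i}\leq d_i/2$. By \eqref{fich}, $d_i$ is bounded below, and so the diameters are bounded. After rigid motions, a subsequence converges in the Hausdorff distance to a convex solid of revolution $\Omega$ of volume $|B|$.

Normalize $\int_{\Omega_i}|u_i|^2=1$. On a convex $C^2$ domain, every $\varphi$ in the domain of $\mathcal H_0$ satisfies $\int|\nabla\varphi|^2\leq\int|\alpha\cdot\nabla\varphi|^2$. This follows by density from \cite[Lemma A.1]{AMSV} with $\tau=0$. Applied to $(u_i,-p_i/a_i)$, it gives $\int_{\Omega_i}|\nabla u_i|^2\leq\mu_i+9$.

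The domains are uniformly Lipschitz, so the $u_i$ have extensions which are bounded in $H^1(\R^3)$. A subsequence converges weakly in $H^1$, and strongly in $L^2_{\rm loc}$, to some $u$. We have $\int_\Omega|u|^2=1$ and, by \eqref{weak}, $Du=0$ in $\Omega$. For every $C^1$ vector field $\xi$ with $|\xi|\leq1$,
\[
\int_{\partial\Omega}|u|^2\,\xi\cdot\nu=\lim_i\int_{\Omega_i}\dv(|u_i|^2\xi)\leq\liminf_i\int_{\partial\Omega_i}|u_i|^2\leq3 .
\]
Thus $\int_{\partial\Omega}|u|^2\leq3$, and $\Omega$ is a ball by Proposition~\ref{prop:iso}~$(ii)$. Hence $\A(\Omega_i)\to0$, which contradicts Theorem~\ref{thm:main}~$(i)$.
\end{proof}

\appendix

\section{The ball}\label{app}

Here we prove Lemma~\ref{lem:lin}. For $0<k<\pi$ and $\ell\geq0$, set
\[
s_\ell:=\frac{kj_{\ell+1}(k)}{j_\ell(k)}=\sum_{i\geq1}\frac{2k^2}{z_{\ell,i}^2-k^2},
\]
where $z_{\ell,i}$ are the positive zeros of $j_\ell$; see \cite[Lemma B.1]{AMSV}. Then $s_0=a$, and $s_\ell$ is positive and decreasing in $\ell$. The three-term recurrence for Bessel functions reads
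\begin{equation}\label{rec}
(2\ell+3)s_\ell=k^2+s_\ell s_{\ell+1}.
\end{equation}
In particular, $k^2=a(3-s_1)$, so $s_1<3$. Also, $(2\ell+3)s_\ell$ is decreasing, so $s_1\leq3a/5$ and $s_2\leq5s_1/7$.

For $\ell\geq2$ we use the abbreviations
\[
n:=\ell(\ell+1),\qquad A:=a-s_\ell>0,\qquad d:=\ell-1+s_1-s_\ell,\qquad\xi:=\frac{ad}{A(2\ell+1+A)} .
\]
Note that
\begin{equation}\label{alg}
\gamma/a=\ell+A-d=1+a-s_1,\qquad A(2\ell+1+A)+n=(\ell+A)(\ell+1+A).
\end{equation}

\begin{lemma}\label{lem:P}
For all $a>0$ and $\ell\geq2$,
\[
P_\ell:=-1+ad-\xi d(\ell+1+A)+2n\xi(1-\xi)\gtrsim(1+a)\ell .
\]
\end{lemma}

\begin{proof}
By \eqref{rec}, $s_\ell(2\ell+3-s_{\ell+1})=a(3-s_1)$, and thus
\begin{equation}\label{aA}
\frac aA=1+\frac{3-s_1}{2\ell+s_1-s_{\ell+1}} .
\end{equation}
Set $\varsigma:=s_1-s_\ell\in(0,3)$. Then $a/A\leq1+(3-\varsigma)/(2\ell+\varsigma)$, which yields
\[
\frac{2ad}A\leq2\ell+1+\varsigma+\frac{(3-\varsigma)(\varsigma-2)}{2\ell+\varsigma}\leq2\ell+1+\frac53\varsigma\leq2\ell+1+A .
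\]
This means that $\xi\leq1/2$. Using \eqref{alg}, we deduce that
\[
P_\ell+1\geq\xi(\ell+1+A)(\ell+A-d)\geq\beta_\ell\Big(1+\frac25a\Big),\qquad\text{where }\beta_\ell:=\frac{ad}A\,\frac{\ell+1}{2\ell+1}.
\]
For $\ell\geq3$ we have $\beta_\ell\geq(\ell^2-1)/(2\ell+1)\geq8/7$. For $\ell=2$, \eqref{aA} gives
\[
\frac{ad}A\geq\Big(1+\frac27s_1\Big)\frac7{4+s_1}\geq\frac74,
\]
so $\beta_2\geq21/20$. Hence $\beta_\ell-1\gtrsim\ell$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
On $S$ we have $-xD=\partial_r-\Gamma$, where $\Gamma:=\sum_je_j(x\times\nabla)_j$ is the spin-orbit operator. It is symmetric and satisfies $\Gamma^2+\Gamma=-\Delta_S$. For real $g$, the function $\Gamma g=x\nabla g$ is purely imaginary.

Write $g=\sum_\ell g_\ell$, with $g_\ell$ of degree $\ell$. On $\mathbb H$-valued spherical harmonics of degree $\ell$, set $M:=\ell+A-\Gamma$. By \eqref{alg},
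\[
M^{-1}=\frac{\ell+1+A+\Gamma}{A(2\ell+1+A)},\qquad\gamma-a\Gamma=a(M-d).
\]
For $\theta\in S$, define
\[
\dot u(r\theta):=a\phi(1)\sum_\ell\frac{j_\ell(kr)}{j_\ell(k)}\big(g_\ell-dM^{-1}g_\ell\big)(\theta),\qquad u_t:=\phi+t\dot u .
\]
These functions solve $-\Delta u=k^2u$ in $\R^3$. In the expansions as $t\to0$ which follow, $a$ and $g$ are fixed.

On $\partial\Omega_{tg}$ we have $\nu=x-t\nabla g+O(t^2)$, with $x\in S$. Since $\phi'(1)=-a\phi(1)$ and $\phi''(1)=(2a-k^2)\phi(1)$,
\begin{equation}\label{res}
a\phi-\nu D\phi=t\phi(1)(a\Gamma-\gamma)g+O(t^2)=-tM\dot u+O(t^2),\qquad a\dot u-\nu D\dot u=M\dot u+O(t).
\end{equation}
Hence $(u_t,-Du_t)$ solves \eqref{sys} in $\Omega_{tg}$ with $\mu=k^2$, up to an error $O(t^2)$ in the boundary condition.

Write the pullback of this pair to $B$ as $\Psi_0+tW_g+O(t^2)$; this defines $W_g$. Then $\B_{tg}(\Psi_0+tW_g,Z)=O(t^2)$, and therefore $\B_0(W_g,Z)+\mathcal L(g,Z)=0$. If $F$ is the extension of $g$, then $w_g=\dot u+Fr\phi'$ has zero mean on every sphere centered at the origin. Thus $\int_B\phi w_g=0$.

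To compute $\G_2(g,W_g)$, we compare the coefficients of $t^2$ in \eqref{id} for $u_t$ on $\Omega_{tg}$. Different degrees are orthogonal, so we may assume that $g=g_\ell$ and $\phi(1)\|g\|_S=1$. The function
\[
R\mapsto\int_0^R(\phi'^2-k^2\phi^2)r^2\,dr+aR^2\phi(R)^2
\]
vanishes at $R=1$, and its second derivative there is $2(a\gamma-a-\gamma)\phi(1)^2$. Moreover, $|N|=(1+tg)^2+t^2|\nabla g|^2/2+O(t^3)$. So $\phi$ alone contributes
\[
a\gamma-a-\gamma+\frac a2n
\]
to the left-hand side of \eqref{id}. By \eqref{green} and \eqref{res}, the terms containing $\dot u$ contribute
\[
-\int_S\ip{M\dot u}{\dot u}=-a^2(\ell+A-2d)-a\xi d(\ell+1+A).
\]
On $S$, the imaginary part of $\dot u$ is $-\phi(1)\xi\,x\nabla g$. Consequently,
\[
\nu u_t-u_tx=-t\phi(1)(1-2\xi)\nabla g+O(t^2),
\]
and the last term of \eqref{id} contributes $an(1-2\xi)^2/2$.

Collecting these three contributions and using \eqref{alg}, we obtain, for general $g$,
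\[
\gamma\phi(1)^2\|g\|_S^2+\G_2(g,W_g)=a\phi(1)^2\sum_\ell P_\ell\|g_\ell\|_S^2 .
\]
By \eqref{size}, $a(1+a)\phi(1)^2\asymp k^4(1+a)/a\asymp k^2$. Since $[g]^2\asymp\sum_\ell\ell\|g_\ell\|_S^2$, Lemma~\ref{lem:P} completes the proof.
\end{proof}

\end{document}
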